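\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The price of robustness with few treated units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With few treated units, the error variance can be borrowed from the controls, which fails under heteroskedasticity, or estimated from the treated units alone, which can give very long confidence intervals. This paper solves the trade-off exactly in the Gaussian model. Suppose that the average treated variance is at most $\Gamma^2$ times the control variance. For every $\Gamma\ge1$, every number $N_1\ge2$ of treated units and every significance level up to $0.083$, we find the valid interval that is shortest under homoskedasticity. It combines the two variance estimates with explicit weights. It is the Conley--Taber interval at $\Gamma=1$ and becomes the Ibragimov--M\"uller interval at the finite threshold $\Gamma^*=\{1+t^2/(N_1-1)\}^{1/2}$, where $t$ is Student's critical value. Beyond this threshold, no valid procedure gains from knowing the control variance. The main tool is a new extension of the Bakirov--Sz\'ekely inequality to $t$-statistics with a moderated variance estimate.
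\end{abstract}

\section{Introduction}

Many policy evaluations compare a handful of treated states, firms or villages with a much larger control group. The precision of such a comparison depends mostly on the errors of the treated units, about which the data say little. One response is to assume that these errors are distributed like those of the controls, possibly after an estimable rescaling (Donald and Lang, 2007; Conley and Taber, 2011; Ferman and Pinto, 2019). Another is to rely on the variation among the treated units (Ibragimov and M\"uller, 2010, 2016; Canay, Romano and Shaikh, 2017). The first is fragile, and the second can have little power. Alvarez, Ferman and W\"uthrich (2025) survey both approaches. Their first two directions for future research are a formal theory of this trade-off under misspecification, and systematic tools for sensitivity analysis.

This paper provides both for Gaussian errors, the setting in which these methods can be compared on equal terms. We require coverage whenever the average treated variance is at most $\Gamma^2$ times the control variance $\sigma_0^2$. Individual treated variances are otherwise unrestricted. Subject to this requirement, we minimize expected length in the case where the treated units do resemble the controls.

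The solution is explicit. Let $\bar X$ be the average of the $N_1$ unit-level effect estimates, and let $S$ be their sum of squared deviations. With many controls and $1\le\Gamma\le\Gamma^*$, the optimal interval is
\begin{equation}\label{intro}
\bar X\pm\sqrt{\frac{(\Gamma^2-1)S+a\Gamma^2\sigma_0^2}{N_1}},
\end{equation}
where $a$ solves one scalar equation. The constant $a$ reaches zero at $\Gamma^*$. From then on, Student's interval is optimal, even for a researcher who knows $\sigma_0$. The threshold is low: with five treated units and 95\% coverage it equals $1.71$. A similar family of tests maximizes weighted average power, and a finite-sample version is available when the number of controls is fixed.

The main difficulty is to show that \eqref{intro} covers under unequal treated variances. In that case $\bar X$ and $S$ are dependent, and a single unit may carry all the variance. Theorem \ref{t:size} shows that equal variances are nevertheless least favorable at two-sided levels up to $0.083$. The theorem of Bakirov and Sz\'ekely (2005), on which the Ibragimov--M\"uller test rests, is the case $a=0$.

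The closest methods are those of Hagemann (2020) and Lau and Li (2025). They introduced bounds on relative heteroskedasticity for a \emph{single} treated cluster, allowing for heterogeneous controls, and constructed valid tests. The choice between the two sources of information about the variance arises only with several treated units. Ibragimov and M\"uller (2010) discuss optimality of the $t$-test among scale-invariant tests, a class that cannot use $\sigma_0$. Leeb and Kabaila (2017) prove admissibility of Student's interval, and Wang and Liu (2026) study optimality in the classical Behrens--Fisher problem. Those results concern unrestricted variances. To our knowledge, the inequality for $a>0$, the frontier between the two approaches and its finite threshold are new.

Several tools are borrowed. The optimality criterion is that of Cai and Low (2004) and Armstrong and Koles\'ar (2018). The lower bound combines the identity of Pratt (1961) with a least favorable distribution, in the manner of Lehmann and Stein (1948) and Elliott, M\"uller and Watson (2015). Statistics of the form \eqref{intro} appear in empirical Bayes work as moderated $t$-statistics (Smyth, 2004), with weights chosen for a different purpose.

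Section \ref{s:example} gives an example, and Section \ref{s:setting} describes the setting. Section \ref{s:main} contains the results. Section \ref{s:practice} discusses their use, and Section \ref{s:future} lists what remains open. All proofs are in the appendix.

\section{Why neither approach is enough: A simple example}\label{s:example}

Suppose that there are three treated units and many controls, that errors are normal, and that $\sigma_0=1$. The 95\% Conley--Taber interval is then $\bar X\pm1.96/\sqrt3$. If the treated standard deviation is in fact $2$, this interval misses the treatment effect 33\% of the time.

A researcher who wants protection against this possibility has two obvious options. She can double the length of the interval. Or she can use Student's interval, whose expected length under homoskedasticity is $1.95$ times that of the Conley--Taber interval. Both options are wasteful. The interval
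\[
\bar X\pm\sqrt{(3S+5.45)/3}
\]
covers with probability at least 95\% whenever the three variances average at most $4$, and its length ratio is $1.68$. Theorem \ref{t:length} shows that no valid procedure does better.\footnote{Here $5.45\approx4a$, where $a\approx1.36$ solves $g(a)-(\sqrt3/2)e^{a/6}g(4a/3)=0.05$ and $g(x)=\PP(\chi^2_1>x)$.} The gain can be larger. With two treated units and $\Gamma=5$, the two obvious options have ratios $5$ and $5.17$, while the optimal ratio is about $3.6$.

Table \ref{tab} shows where these gains end. Once $\Gamma$ reaches the threshold in the first row, robustness costs the factor in the second row, and further robustness is free.

\begin{table}[h]
\centering
\caption{The threshold and the price of full robustness}\label{tab}
\begin{tabular}{lccccccc}
\toprule
$N_1$ & 2 & 3 & 4 & 5 & 6 & 10 & 20\\
\midrule
Threshold $\Gamma^*$ & 12.75 & 3.20 & 2.09 & 1.71 & 1.52 & 1.25 & 1.11\\
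Length ratio for $\Gamma\ge\Gamma^*$ & 5.17 & 1.95 & 1.50 & 1.33 & 1.25 & 1.12 & 1.05\\
\bottomrule
\end{tabular}

\smallskip
\begin{minipage}{0.85\textwidth}
\small\textit{Notes:} coverage is 95\% and $\sigma_0$ is known. The second row is the smallest attainable expected length under homoskedasticity, divided by the length of the Conley--Taber interval.
\end{minipage}
\end{table}

\section{Model-based setting}\label{s:setting}

\subsection{Notation and sources of uncertainty}

Treatment assignment is fixed. There are $n=N_1\ge2$ treated units, each of which yields an estimate $X_j$ of the effect $\tau$. The controls yield a variance estimate $s_0^2$ with $m$ degrees of freedom. Throughout, $Z\sim N(0,1)$, $W_\nu\sim\chi^2_\nu$ and $V\sim\chi^2_m/m$ are independent. For $m=\infty$ we set $V=1$ and $1/m=0$, so that $\sigma_0$ is known.

\begin{assumption}[Gaussian model]\label{a:model}
The variables $X_1,\dots,X_n,s_0^2$ are independent, with $X_j\sim N(\tau,\sigma_j^2)$ and $s_0^2\sim\sigma_0^2V$. Here $\sigma_j\ge0$, $\sigma_0>0$ and $m\in\{4,5,\dots,\infty\}$.
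\end{assumption}

For $\Gamma\in(0,\infty]$, let $\cP(\Gamma)$ be the set of parameters $(\tau,\sigma_0,\dots,\sigma_n)$ such that
\[
\frac1n\sum_{j=1}^n\sigma_j^2\le\Gamma^2\sigma_0^2 .
\]
A confidence set is \emph{valid} on $\cP(\Gamma)$ if it covers $\tau$ with probability at least $1-\alpha$ at every such parameter. It may be randomized, and $|C|$ denotes its Lebesgue measure. It is \emph{equivariant} if adding a constant to every $X_j$ shifts it by that constant.

Write $\bar X=n^{-1}\sum_jX_j$ and $S=\sum_j(X_j-\bar X)^2$. Let $t$ be the two-sided level-$\alpha$ Student critical value with $n-1$ degrees of freedom, and define
\begin{gather*}
\kappa^*=\frac{t^2}{n-1},\qquad \Gamma^*=\sqrt{1+\kappa^*},\qquad \alpha_0=\PP(Z^2>3)=0.0832\ldots,\\
H(\kappa,a)=\PP(Z^2>\kappa W_{n-1}+aV).
\end{gather*}
Note that $H(\kappa^*,0)=\alpha$.

\subsection{Examples}

\noindent\textbf{Difference-in-differences.} Let $X_j$ be the before--after change of treated unit $j$ minus the average change of the controls. When treated errors are independent and normal, Assumption \ref{a:model} with $m=\infty$ describes the limit as the number of controls grows. The controls need not be normal or homoskedastic for this limit, since $\sigma_0^2$ is just the limit of their residual variance. Section \ref{s:finite} treats a fixed number of controls.

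\medskip
\noindent\textbf{Stochastic treatment effects.} Let $X_j=\tau_j+\epsilon_j$, where the pairs $(\tau_j,\epsilon_j)$ are independent across units and jointly normal with mean $(\tau,0)$. Then $\Gamma$ bounds the combined contribution of heteroskedasticity and effect heterogeneity.

\section{Optimal inference methods}\label{s:main}

\subsection{Validity under heteroskedasticity}\label{s:size}

The first result gives the exact size of a moderated $t$-test.

\begin{theorem}\label{t:size}
Suppose that Assumption \ref{a:model} holds. Let $0<\Gamma<\infty$, and let $\kappa,a\ge0$ satisfy $H(\kappa,a)\le\alpha_0$. Then
\[
\sup_{\cP(\Gamma)}\ \PP\left(n(\bar X-\tau)^2>\kappa S+a\Gamma^2s_0^2\right)=H(\kappa,a).
\]
The supremum is attained at $\sigma_1=\dots=\sigma_n=\Gamma\sigma_0$.
\end{theorem}

The proof has two parts. The first follows the strategy of Bakirov and Sz\'ekely (2005) and shows that, in the worst case, $k$ units share the variance equally and the others have none. The second shows that the rejection probability increases in $k$ wherever it is at most $\alpha_0$. The argument is analytic and does not use the Bakirov--Sz\'ekely theorem.

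\begin{remark}\label{r:levels}
Some restriction on the level is needed. For $a=0$ and level $0.10$, the conclusion fails for large $n$ (Ibragimov and M\"uller, 2010, Theorem 1). At any level, Lemma \ref{l:reduce} gives the exact size as the largest of $n$ one-dimensional integrals. It also gives the size when the true bound is $\Gamma'$ rather than $\Gamma$, on replacing $a$ by $a\Gamma^2/\Gamma'^2$.
\end{remark}

\begin{remark}
By conditioning, the size bound extends to Gaussian scale mixtures whose realized variances obey the bound. When $a=0$, no bound is needed.
\end{remark}

\subsection{The shortest valid interval}\label{s:length}

We require validity on $\cP(\Gamma)$ and evaluate length on a smaller set $\cP(\gamma)$. The leading case is $\gamma=1$. Let $\rho=\min\{\Gamma/\gamma,\Gamma^*\}$, and let $(\kappa,a)$ be the unique solution with $a\ge0$ of
\begin{equation}\label{constants}
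\kappa=\rho^2\left(1+\frac am\right)-1,\qquad H(\kappa,a)=\alpha .
\end{equation}
Define
\begin{equation}\label{interval}
C^*=\bar X\pm\sqrt{\frac{\kappa S+a\gamma^2\rho^2s_0^2}{n}},\qquad
L_m(\Gamma,\gamma)=\frac{2\gamma}{\sqrt n}\,\E\sqrt{\kappa W_{n-1}+a\rho^2V}.
\end{equation}

\begin{theorem}\label{t:length}
Suppose that Assumption \ref{a:model} holds. Let $0<\alpha\le\alpha_0$, $0<\gamma<\infty$ and $\gamma\le\Gamma\le\infty$.
\begin{enumerate}
\item[(i)] The interval $C^*$ is valid on $\cP(\Gamma)$.
\item[(ii)] Among all confidence sets that are valid on $\cP(\Gamma)$, the interval $C^*$ minimizes $\sup_{\cP(\gamma)}\E|C|/\sigma_0$. The minimum is $L_m(\Gamma,\gamma)$.
\item[(iii)] Among valid equivariant sets, $C^*$ minimizes $\E|C|$ at every parameter with $\sigma_1=\dots=\sigma_n=\gamma\sigma_0$. It is the only minimizer, up to null sets.
\item[(iv)] The function $L_m(\cdot,\gamma)$ is strictly increasing on $[\gamma,\gamma\Gamma^*]$ and constant afterwards. For $\Gamma\ge\gamma\Gamma^*$, $C^*$ is Student's interval $\bar X\pm t\sqrt{S/\{n(n-1)\}}$.
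\end{enumerate}
\end{theorem}

\paragraph{Relationship with existing methods.} Take $\gamma=1$. At $\Gamma=1$, $C^*$ is the Conley--Taber interval for normal errors if $m=\infty$. If $m$ is finite, it is the pooled $t$-interval, as in Donald and Lang (2007). For $\Gamma\ge\Gamma^*$ it is the Ibragimov--M\"uller interval. For $1<\Gamma<\Gamma^*$, part (iii) shows that it is strictly shorter on average than both that interval and the interval that inflates $s_0$ by $\Gamma$.

\paragraph{Limits to adaptation.} One might hope to test for heteroskedasticity and to use the control variance when the test does not reject. Part (iv) shows that no valid rule of this or any other kind improves on Student's interval once $\Gamma\ge\Gamma^*$. The bound applies equally to sign-change intervals and to combinations of $p$-values. The threshold does not depend on $m$. For large $n$ it is approximately $1+z^2/(2n)$, where $z$ is the normal critical value.

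\paragraph{Heterogeneity among the treated units is free.} The lower bound uses only parameters with equal treated variances. The frontier would therefore be the same if we assumed $\sigma_1=\dots=\sigma_n$, or if we bounded each $\sigma_j$ separately.

\subsection{Power}\label{s:power}

The same family of statistics is optimal for testing $\tau=c$. Consider power at $\sigma_1=\dots=\sigma_n=\gamma\sigma_0$, averaged over $(\tau-c)/\sigma_0\sim N(0,\omega^2)$ with $\omega>0$. Set
\[
\delta=\frac{\gamma^2}{\gamma^2+n\omega^2},\qquad
\Gamma_\delta=\sqrt{\frac{1+\kappa^*}{1+\delta\kappa^*}},\qquad
\rho=\min\{\Gamma/\gamma,\Gamma_\delta\}.
\]
Let $(\kappa,a)$ now be the unique solution with $a\ge0$ of
\begin{equation}\label{constants2}
(1-\delta\rho^2)\kappa=\rho^2-1+(1-\delta)\rho^2\frac am,\qquad H(\kappa,a)=\alpha .
\end{equation}

\begin{theorem}\label{t:power}
Under the conditions of Theorem \ref{t:length}, the test that rejects when
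\[
n(\bar X-c)^2>\kappa S+a\gamma^2\rho^2s_0^2
\]
has level $\alpha$ on $\cP(\Gamma)$, and it maximizes this weighted average power among all such tests. If $\Gamma\ge\gamma\Gamma^*$, it is Student's test for every $\omega$.
\end{theorem}

\subsection{A fixed number of controls}\label{s:finite}

Suppose that we observe independent outcomes, such as before--after changes. They are distributed as $N(\mu+\tau,\sigma_j^2)$ for the $N_1$ treated units and as $N(\mu,\sigma_0^2)$ for $N_0\ge N_1+4$ controls. All parameters are unknown.

Before seeing the outcomes, split the controls into $N_1$ blocks whose sizes $n_j$ differ by at most one. Let $X_j$ be the outcome of treated unit $j$ minus the mean of block $j$. Let $s_0^2$ be the pooled within-block variance, which has $m=N_0-N_1$ degrees of freedom. Put $e=N_1^{-1}\sum_j1/n_j$. Let $\widehat C$ be the interval \eqref{interval} with $(\Gamma,\gamma)$ replaced by $(\sqrt{\Gamma^2+e},\sqrt{1+e})$.

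\begin{corollary}\label{c:finite}
Let $0<\alpha\le\alpha_0$ and $1\le\Gamma\le\infty$. The interval $\widehat C$ is valid on $\cP(\Gamma)$ in finite samples. If $m>4/\alpha$, then every confidence set $C$ that is based on the $N_0+N_1$ outcomes and is valid on $\cP(\Gamma)$ satisfies
\[
\sup_{\cP(1)}\frac{\E|\widehat C|}{\sigma_0}\le
\left(1+\frac{2N_1}{N_0}\right)^{1/2}\left(1-\frac4{\alpha m}\right)^{-4/3}\sup_{\cP(1)}\frac{\E|C|}{\sigma_0}.
\]
Here validity and the suprema also range over $\mu$.
\end{corollary}

The constants are crude. They show that the relative loss is $O(N_1/N_0)$ as $N_0/N_1\to\infty$, uniformly in $\Gamma$.

\section{Recommendations for practice}\label{s:practice}

When errors are approximately normal, the choice of method reduces to one question: can the researcher rule out that the treated standard deviation exceeds the control standard deviation by the factor $\Gamma^*$? If not, she should report Student's interval. If she can defend a smaller bound, she should report \eqref{interval} with that bound and $\gamma=1$. Computing it requires one root search in \eqref{constants}.

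The bound should not be chosen by inspecting the treated outcomes. A sensitivity analysis can instead display $C^*$ for all $\Gamma\in[1,\Gamma^*]$. These intervals need not be nested. A suitable breakdown value $\widehat\Gamma$ for the hypothesis $\tau=c$ is therefore the supremum of those $\Gamma$ for which $c$ is excluded at every bound between $1$ and $\Gamma$, with $\widehat\Gamma=1$ if there is none. If $\tau=c$ and the bound $\Gamma_0\ge1$ holds, then $\PP(\widehat\Gamma>\Gamma_0)\le\alpha$, because this event requires the interval for $\Gamma_0$ to exclude $c$.

\section{Directions for future research}\label{s:future}

The results rely on normality, on independence across treated units and on a common expected effect. The lower bounds apply to every larger model, but the intervals need not be valid there. It would be valuable to find the frontier for skewed errors, and for effects whose expectations differ across units. With finitely many controls, our interval depends on a partition, requires homoskedastic controls, and is optimal only up to the factor in Corollary \ref{c:finite}. An exactly optimal interval for that problem remains to be found.

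\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Alvarez, L., Ferman, B., and W\"uthrich, K. (2025). Inference with few treated units. arXiv:2504.19841.

Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica}, 86:655--683.

Bakirov, N. K. and Sz\'ekely, G. J. (2005). Student's $t$-test for Gaussian scale mixtures. \emph{Zapiski Nauchnykh Seminarov POMI}, 328:5--19.

Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence intervals. \emph{Annals of Statistics}, 32:1805--1840.

Canay, I. A., Romano, J. P., and Shaikh, A. M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica}, 85:1013--1030.

Conley, T. G. and Taber, C. R. (2011). Inference with ``difference in differences'' with a small number of policy changes. \emph{Review of Economics and Statistics}, 93:113--125.

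Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. \emph{Proceedings of IEEE MILCOM}, 571--575.

Donald, S. G. and Lang, K. (2007). Inference with difference-in-differences and other panel data. \emph{Review of Economics and Statistics}, 89:221--233.

Elliott, G., M\"uller, U. K., and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica}, 83:771--811.

Ferman, B. and Pinto, C. (2019). Inference in differences-in-differences with few treated groups and heteroskedasticity. \emph{Review of Economics and Statistics}, 101:452--467.

Hagemann, A. (2020). Inference with a single treated cluster. arXiv:2010.04076.

Ibragimov, R. and M\"uller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business \& Economic Statistics}, 28:453--468.

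Ibragimov, R. and M\"uller, U. K. (2016). Inference with few heterogeneous clusters. \emph{Review of Economics and Statistics}, 98:83--96.

Lau, C. P. and Li, X. (2025). Cluster-robust inference with a single treated cluster using the $t$-test. arXiv:2511.05710.

Leeb, H. and Kabaila, P. (2017). Admissibility of the usual confidence set for the mean of a univariate or bivariate normal population: The unknown-variance case. \emph{Journal of the Royal Statistical Society B}, 79:801--813.

Lehmann, E. L. and Stein, C. (1948). Most powerful tests of composite hypotheses. I. Normal distributions. \emph{Annals of Mathematical Statistics}, 19:495--516.

Pratt, J. W. (1961). Length of confidence intervals. \emph{Journal of the American Statistical Association}, 56:549--567.

Smyth, G. K. (2004). Linear models and empirical Bayes methods for assessing differential expression in microarray experiments. \emph{Statistical Applications in Genetics and Molecular Biology}, 3, Article 3.

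Wang, X. and Liu, C. (2026). Revisiting the Behrens--Fisher problem: Validity-first optimality. arXiv:2606.07847.
\par}

\appendix

\section{Appendix to Section \ref{s:size}}

\subsection{Preliminaries}

Let $g(x)=\PP(Z^2>x)$. We use the formula of Craig (1991),
\begin{equation}\label{craig}
g(x)=\int_1^\infty e^{-xs/2}\,\Lambda(ds),\qquad \Lambda(ds)=\frac{ds}{\pi s\sqrt{s-1}},\qquad x\ge0 .
\end{equation}
It holds because both sides equal one at $x=0$ and have derivative $-e^{-x/2}/\sqrt{2\pi x}$. Put $\psi(x)=m\log(1+x/m)$, with $\psi(x)=x$ if $m=\infty$. Then $\psi$ is increasing and concave, and $\E e^{-xV/2}=e^{-\psi(x)/2}$.

Take $\tau=0$ and define
\[
r=\frac{n\kappa}{1+\kappa},\quad \beta=\frac a{1+\kappa},\quad w_j=\sigma_j^2,\quad |w|=\sum_{j=1}^nw_j,\quad
Q_w=\Big(\sum_jX_j\Big)^2-r\sum_jX_j^2 .
\]
The event in Theorem \ref{t:size} is $\{Q_w>\beta n\Gamma^2s_0^2\}$. On $\cP(\Gamma)$ we have $n\Gamma^2\sigma_0^2\ge|w|$. Its probability is therefore at most
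\[
\Pi(w)=\PP(Q_w>\beta|w|V),
\]
with equality when the bound binds. The function $\Pi$ is invariant to rescaling $w$, and $\Pi(0)=0$. If $\kappa=0$, then $\Pi(w)=H(0,a)$ for all $w\ne0$ and the theorem follows. We therefore assume $0<r<n$.

For real $k\ge1$, with $W_0=0$, let
\[
h(k)=\PP\left(\Big(1-\frac rk\Big)Z^2>\frac rkW_{k-1}+\beta V\right).
\]
For integer $k\le n$, this is the value of $\Pi$ when $k$ entries of $w$ are equal and positive and the rest vanish. We have $h(k)=0$ for $k\le r$, and $h(n)=H(\kappa,a)$.

\subsection{Reduction to equal variances on a subset}

\begin{lemma}\label{l:reduce}
For $0<r<n$ and $\beta\ge0$, $\ \sup_w\Pi(w)=\max\{h(1),\dots,h(n)\}$.
\end{lemma}

\begin{proof}
Only the upper bound needs proof. The case $\beta=0$ follows by letting $\beta\downarrow0$, so assume $\beta>0$. Then $\PP(Q_w=\beta|w|V)=0$ for $w\ne0$. Hence $\Pi$ is continuous on the simplex and attains its maximum there. The maximum is positive because $h(n)>0$.

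In terms of a standard normal vector, $Q_w$ is the quadratic form with matrix $M_w=vv'-r\operatorname{diag}(w)$, where $v_j=\sqrt{w_j}$. This matrix has at most one positive eigenvalue, and it has one whenever $\Pi(w)>0$. Call $w$ \emph{normalized} if that eigenvalue equals one, and write the other eigenvalues as $-\lambda_i\le0$. The matrix determinant lemma gives
\begin{equation}\label{det}
D_w(s):=-\det(I-sM_w)=\prod_j(1+rsw_j)\left(\sum_j\frac{sw_j}{1+rsw_j}-1\right).
\end{equation}
Thus $w$ is normalized if and only if the numbers $u_j=w_j/(1+rw_j)\in[0,1/r)$ sum to one. In that case $D_w(s)=(s-1)\prod_i(1+\lambda_is)$. Condition on $V$ and on all directions but the positive one, and apply \eqref{craig}. This gives
\begin{equation}\label{rep}
\Pi(w)=\frac1\pi\int_1^\infty e^{-\psi(\beta|w|s)/2}\,D_w(s)^{-1/2}\,\frac{ds}s .
\end{equation}

The normalized maximizers form a compact set, since the positive eigenvalue is continuous in $w$. Choose one that minimizes $\sum_ju_j^2$. Suppose that two of its positive entries differ, say $0<u_1<u_2$. Hold $u_3,\dots,u_n$ and $d=u_1+u_2$ fixed, and vary $u_1u_2$. This product can be raised to $d^2/4$, and it can be lowered slightly. In terms of $e_1=w_1+w_2$ and $e_2=w_1w_2$, the constraint $u_1+u_2=d$ reads
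\[
(1-rd)e_1+r(2-rd)e_2=d .
\]
So $(e_1,e_2)$ moves along a line segment. Our maximizer lies in its interior, and the point with $w_1=w_2$ is an endpoint.

Both $|w|$ and $D_w(s)$ are affine in $(e_1,e_2)$. For $D_w(s)$ this holds because \eqref{det} is symmetric and affine in each $w_j$. Since $\psi$ is concave, the integrand in \eqref{rep} is log-convex along the segment. Hence $\Pi$ is convex along it. A convex function with an interior maximum is constant, so the endpoint with $w_1=w_2$ is also a maximizer. It has smaller $\sum_ju_j^2$, a contradiction. All positive entries of the chosen maximizer are therefore equal.
\end{proof}

\subsection{Monotonicity in the size of the subset}

\begin{lemma}\label{l:mono}
If $k>\max\{1,r\}$ and $h(k)\le\alpha_0$, then $h'(k)>0$.
\end{lemma}

\begin{proof}
Put $\nu=k-1$, $\eta=r/k$, $b=\beta/(1-\eta)$ and $y=\eta s/(1-\eta)$. By \eqref{craig},
\[
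h(k)=\int e^{-\ell(s)/2}\Lambda(ds),\qquad \ell(s)=\psi(bs)+\nu\log(1+y).
\]

\emph{Step 1: using the level.} The function $\ell$ is concave in $s$ with $\ell(0)=0$. So $\ell(s)\le s\ell(1)$ for $s\ge1$, and $h(k)\ge g(\ell(1))$. Since $\alpha_0=g(3)$, we obtain
\[
\ell(1)=\psi(b)-\nu\log(1-\eta)\ge3 .
\]
With $\xi=\min\{\psi(b),3\}\in[0,3]$, this implies
\begin{equation}\label{step1}
\sqrt{1-\eta}\le e^{-(3-\xi)/(2\nu)} .
\end{equation}

\emph{Step 2: the derivative.} We have $\partial_kb=-b\eta/(k-r)$, $\partial_ky=-y/(k-r)$ and $k-r=k(1-\eta)$. Write $u=s-1$ and $A=\sqrt{1+\eta u}$, so that $1+y=A^2/(1-\eta)$. Using $\log(1+y)\le y/\sqrt{1+y}$ and $A\ge1$,
\begin{align*}
-\partial_k\ell&=\frac yk\left\{b\psi'(bs)+\frac\nu{A^2}\right\}-\log(1+y)\\
&\ge\frac y{kA}\left\{b\psi'(bs)+\frac\nu A-k\sqrt{1-\eta}\right\}.
\end{align*}
We may differentiate under the integral, because $|\partial_k\ell|e^{-\ell/2}$ is $O(1+\log s)$ locally uniformly in $k$. As functions of $s$, $y$ is proportional to $s$ and $e^{-\ell/2}$ is proportional to $e^{-\psi(bs)/2}A^{-\nu}$. Hence $h'(k)$ is at least a positive multiple of
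\begin{equation}\label{step2}
\E_F[b\psi'(bs)]+\nu\,\E_F[1/A]-k\sqrt{1-\eta},
\end{equation}
where $F$ is the probability distribution on $u>0$ with density proportional to
\[
u^{-1/2}\,(1+\eta u)^{-k/2}\,e^{-\psi(b(1+u))/2}.
\]

\emph{Step 3: the two expectations.} Multiplying a density by a nonincreasing function, and renormalizing, cannot lower the mean of a nonincreasing function. This is Chebyshev's association inequality. We may therefore bound each expectation from below by deleting one of the last two factors of the density.

Delete the last factor and put $x=\nu/2$. With $B$ the beta function, Euler's product for the gamma function gives
\[
\E_F[1/A]\ge\frac{B(\frac12,x+\frac12)}{B(\frac12,x)}
=\prod_{i=0}^\infty\left(1+\frac1{4(x+i)(x+i+1)}\right)^{-1}\ge e^{-1/(4x)}=e^{-1/(2\nu)} .
\]

Next we claim that $\E_F[b\psi'(bs)]\ge\xi/2$. This is clear if $b=0$ or $m=\infty$. Otherwise put $\theta=b/(m+b)=1-e^{-\psi(b)/m}$. Then $b\psi'(bs)=m\theta/(1+\theta u)$, and the last factor of the density is proportional to $(1+\theta u)^{-m/2}$. Deleting the middle factor gives
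\[
\E_F[b\psi'(bs)]\ge m\theta\,\frac{B(\frac12,\frac{m+1}2)}{B(\frac12,\frac{m-1}2)}=(m-1)\theta\ge(m-1)(1-e^{-\xi/m}).
\]
The right side is concave in $\xi$ and vanishes at $\xi=0$. At $\xi=3$ it increases in $m$, and it equals $3(1-e^{-3/4})>3/2$ for $m=4$. It is thus at least $\xi/2$ on $[0,3]$, which proves the claim.

\emph{Step 4: conclusion.} By \eqref{step1} and Step 3, the quantity \eqref{step2} is at least
\[
\frac\xi2+\nu e^{-1/(2\nu)}-(\nu+1)e^{-(3-\xi)/(2\nu)} .
\]
This expression is concave in $\xi$. It is positive at $\xi=0$ because $\nu e^{1/\nu}>\nu+1$. It is positive at $\xi=3$ because $\nu e^{-1/(2\nu)}>\nu-\frac12$. Hence it is positive on $[0,3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}]
By Lemma \ref{l:reduce}, it suffices to show that $h(k)\le h(n)$ for $k=1,\dots,n-1$. Suppose that $h(k_1)>h(n)$ for such a $k_1$. Then $k_1>r$, and $h$ is continuous on $[k_1,n]$. Let $k_2$ be the first point after $k_1$ at which $h(k_2)=h(n)$. Then $h'(k_2)\le0$ although $h(k_2)\le\alpha_0$, which contradicts Lemma \ref{l:mono}.
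\end{proof}

\section{Appendix to Sections \ref{s:length} and \ref{s:power}}

We treat both results together by allowing $\delta\in[0,1)$. For $\delta=0$, we have $\Gamma_\delta=\Gamma^*$, and \eqref{constants2} reduces to \eqref{constants}. Take $c=0$, and let $\varphi^*$ be the indicator of $\{n\bar X^2>\kappa S+a\gamma^2\rho^2s_0^2\}$.

\subsection{The constants and the level}

Since $1\le\rho\le\Gamma_\delta$, we have $\delta\rho^2<1$. The first equation in \eqref{constants2} therefore makes $\kappa$ a nonnegative, nondecreasing affine function of $a$. At $a=0$ it gives $\kappa\le\kappa^*$, with equality if and only if $\rho=\Gamma_\delta$. As $a$ grows, $H(\kappa,a)$ decreases continuously and strictly from a value of at least $\alpha$ to zero. So there is a unique solution. It equals $(\kappa^*,0)$ if and only if $\rho=\Gamma_\delta$.

If $\gamma\rho=\Gamma$, Theorem \ref{t:size} shows that $\varphi^*$ has level $\alpha$ on $\cP(\Gamma)$. Otherwise $a=0$, and Theorem \ref{t:size} applies with every finite bound. This proves Theorem \ref{t:length}(i) and the level claim of Theorem \ref{t:power}.

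\subsection{A least favorable distribution}

By rescaling, it suffices to evaluate length and power at $\sigma_0=1$. Let $p_\tau$ be the density of the data when $\sigma_0=1$ and $\sigma_j=\gamma$ for all $j\ge1$. For $m=\infty$, this is the density of $X$ alone. Let $q$ be the mixture of $p_\tau$ over $\tau\sim N(0,\omega^2)$ if $\delta>0$, and let $q=\int p_\tau\,d\tau$ if $\delta=0$. In both cases $q$ is proportional to $\exp\{-(S+\delta n\bar X^2)/(2\gamma^2)\}$ times the density of $s_0^2$. Define
\[
k_0=1+\frac{(1-\delta)a}{m(1+\delta\kappa)},\qquad K=k_0\rho^2=\frac{1+\kappa}{1+\delta\kappa},
\]
where the last equality is the first equation in \eqref{constants2}.

Let $p^*$ be the density of the data when $\tau=0$, $\sigma_0^2=k_0$ and $\sigma_j^2=K\gamma^2$ for all $j\ge1$. This parameter lies in $\cP(\Gamma)$, because $\sigma_j/\sigma_0=\gamma\rho$. Moreover, $\int\varphi^*p^*=H(\kappa,a)=\alpha$. For finite $m$,
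\begin{align*}
\log\frac q{p^*}&=\text{const}+\frac{(1-\delta K)n\bar X^2-(K-1)S-\gamma^2\rho^2(k_0-1)ms_0^2}{2K\gamma^2}\\
&=\text{const}+\frac{1-\delta}{2\gamma^2(1+\kappa)}\left\{n\bar X^2-\kappa S-a\gamma^2\rho^2s_0^2\right\}.
\end{align*}
The second line also holds for $m=\infty$, where $k_0=s_0=1$ and the last term is constant. Thus $\varphi^*=\mathbf 1\{q>\lambda p^*\}$ for some $\lambda>0$, and $q\ne\lambda p^*$ almost everywhere.

For every test $\varphi$ with $\int\varphi p^*\le\alpha$ and every function $f\ge0$,
\begin{equation}\label{np}
\int(1-\varphi)f\ \ge\ \lambda(1-\alpha)-\int(\lambda p^*-f)_+ .
\end{equation}
This follows by integrating $(1-\varphi)f\ge\lambda(1-\varphi)p^*-(\lambda p^*-f)_+$. For $f=q$, equality holds in \eqref{np} if and only if $\varphi=\varphi^*$ almost everywhere. With $\delta>0$ this proves Theorem \ref{t:power}, whose last claim follows from $\Gamma_\delta<\Gamma^*$.

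\subsection{Proof of Theorem \ref{t:length}(ii)--(iv)}

Let $\delta=0$, and write $\E_\tau$ and $\PP_\tau$ for expectation and probability under $p_\tau$.

\emph{Part (iii).} Let $C$ be valid and equivariant, and let $\varphi$ be the conditional probability, given the data, that $0\notin C$. Then $\int\varphi p^*\le\alpha$, and
\[
\E_0|C|=\int\PP_0(\theta\in C)\,d\theta=\int\PP_{-\theta}(0\in C)\,d\theta=\int(1-\varphi)q .
\]
By \eqref{np}, this is uniquely minimized by $\varphi^*$. The minimum is $\E_0|C^*|=L_m(\Gamma,\gamma)$.

\emph{Part (ii), lower bound.} Let $C$ be any valid set. Fix $0<J<M$ and put $q_J=\int_{-J}^Jp_\tau\,d\tau$. For each $\theta$, shift the data by $\theta$ and apply \eqref{np}, with $f=q_J$, to the test that rejects when $\theta\notin C$. This gives
\begin{align*}
\int_{-M}^M\E_\tau|C|\,d\tau&\ge\int_{|\theta|\le M-J}\int_{|\tau-\theta|\le J}\PP_\tau(\theta\in C)\,d\tau\,d\theta\\
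&\ge2(M-J)\left\{\lambda(1-\alpha)-\int(\lambda p^*-q_J)_+\right\}.
\end{align*}
Divide by $2M$, and let $M\to\infty$ and then $J\to\infty$. Since $q_J\uparrow q$, dominated convergence shows that the term in braces tends to $\int(1-\varphi^*)q$. Hence $\sup_\tau\E_\tau|C|\ge L_m(\Gamma,\gamma)$.

\emph{Part (ii), upper bound.} On $\cP(\gamma)$, $S$ is distributed as $\sum_{i=1}^{n-1}\lambda_iZ_i^2$, with independent standard normal $Z_i$ and $\lambda_i\ge0$. Also,
\[
\sum_i\lambda_i=\E S=\frac{n-1}n\sum_{j=1}^n\sigma_j^2\le(n-1)\gamma^2\sigma_0^2 .
\]
The expected length of $C^*$ is concave, symmetric and nondecreasing in $(\lambda_i)$. It is therefore largest when every $\lambda_i$ equals $\gamma^2\sigma_0^2$, where it is $\sigma_0L_m(\Gamma,\gamma)$.

\emph{Part (iv).} For $\Gamma\ge\gamma\Gamma^*$ we have $(\kappa,a)=(\kappa^*,0)$, which gives Student's interval. Now let $\gamma\le\Gamma<\Gamma'\le\gamma\Gamma^*$. The interval for $\Gamma$ has $a>0$. At $\sigma_j=\Gamma'\sigma_0$ it misses $\tau$ with probability $H(\kappa,a\Gamma^2/\Gamma'^2)>\alpha$. It therefore differs, on a set of positive measure, from the interval for $\Gamma'$. The latter is equivariant and valid on $\cP(\Gamma)$, so it is strictly longer by part (iii). \qed

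\section{Appendix to Section \ref{s:finite}}

\begin{proof}[Proof of Corollary \ref{c:finite}]
Block means are independent of within-block residuals. So $(X,s_0^2)$ satisfies Assumption \ref{a:model}, with variances $\sigma_j^2+\sigma_0^2/n_j$. Their average is at most $(\Gamma^2+e)\sigma_0^2$ on $\cP(\Gamma)$, and validity follows from Theorem \ref{t:length}(i).

Each $n_j$ is at least $N_0/(2N_1)$, so $e\le2N_1/N_0$. We also have $L_m(\Gamma,\gamma)=\gamma L_m(\Gamma/\gamma,1)$ and $(\Gamma^2+e)/(1+e)\le\Gamma^2$. Theorem \ref{t:length} therefore gives
\[
\sup_{\cP(1)}\E|\widehat C|/\sigma_0\le(1+2N_1/N_0)^{1/2}L_m(\Gamma,1).
\]
At $\mu=0$ and $\sigma_0=1$, any competitor $C$ is a randomized confidence set for the model with $m=\infty$, with the controls as the randomization device. The lower bound for that model uses only parameters with $\sigma_0=1$. Hence $\sup_{\cP(1)}\E|C|/\sigma_0\ge L_\infty(\Gamma,1)$. It remains to show that
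\begin{equation}\label{last}
L_m(\Gamma,1)\le\sqrt\zeta\,L_\infty(\Gamma,1),\qquad \zeta=\left(1-\frac4{\alpha m}\right)^{-8/3}.
\end{equation}

Let $(\kappa,a,\rho)$ be the constants for $m=\infty$ and $\gamma=1$. Put $\nu=n-1$ and $\ell(s)=as+\nu\log(1+\kappa s)$, so that $\int e^{-\ell(s)/2}\Lambda(ds)=\alpha$. As in Step 1 of Lemma \ref{l:mono}, $\ell(1)\ge3$. Thus either $a\ge3/2$, or
\[
\frac{\nu\kappa}{1+\kappa}\ge\nu(1-e^{-3/(2\nu)})\ge1-e^{-3/2}.
\]
In both cases $\ell'(1)\ge3/4$. Because $s\ell'(s)$ is nondecreasing, $\ell(\zeta s)\ge\ell(s)+\frac34\log\zeta$ for $s\ge1$.

For $m\ge4$ and $x\ge0$,
\[
e^{-\psi(x)/2}-e^{-x/2}\le e^{-\psi(x)/2}\,\frac{x-\psi(x)}2\le\Big(1+\frac x4\Big)^{-2}\frac{x^2}{4m}\le\frac4m .
\]
Evaluating $H$ with $m$ degrees of freedom by \eqref{craig}, we obtain
\[
H(\zeta\kappa,\zeta a)\le\int e^{-\ell(\zeta s)/2}\Lambda(ds)+\frac4m\le\alpha\zeta^{-3/8}+\frac4m=\alpha .
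\]
By Theorem \ref{t:size}, the interval $\bar X\pm\{\zeta(\kappa S+a\rho^2s_0^2)/n\}^{1/2}$ is valid on $\cP(\Gamma)$. By Jensen's inequality, its expected length at $\sigma_j=\sigma_0=1$ is at most $\sqrt\zeta\,L_\infty(\Gamma,1)$. Theorem \ref{t:length}(iii) now gives \eqref{last}.
\end{proof}

\end{document}
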